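# Renormalization group for the stochastic Navier–Stokes equation beyond infinite dimension: Three-loop approximation at order 1/d

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalization group functions of the randomly stirred fluid are known to two loops in a general dimension $d$, and to five loops at $d=\infty$. We calculate the $1/d$ term of the three-loop $\beta$ function, fixed point and ultraviolet correction exponent $\omega$. The coefficient of $\varepsilon^3$ in $\omega$ is $10/9+(467-26\pi^2)/54d+O(d^{-2})$, so the rationality observed at $d=\infty$ does not survive the first correction. The calculation is analytic. It rests on a formula, valid for any number of loops, that expresses the $1/d$ term through a passive scalar and flows of mutually orthogonal waves.

## I. Introduction

The Navier–Stokes equation with a random force of spectrum $k^{4-d-2\varepsilon}$ is one of the few models of turbulence with a controlled expansion. For small $\varepsilon$ its renormalization group (RG) has an infrared stable fixed point, and the dimensions of velocity and frequency are known exactly [1,2]. The coordinate of the fixed point and the exponent $\omega$ that governs its stability must be found loop by loop.

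Adzhemyan, Antonov, Kompaniets and Vasil'ev [3] obtained the two-loop terms for general $d$. The vicinity of $d=2$ was treated to the same order in [4]. Higher orders have been reached only at $d=\infty$, a limit proposed in [5], where independent loop momenta become orthogonal. The three-loop [6], four-loop [7] and five-loop [8] calculations give
$$\omega|_{d=\infty}=2\varepsilon+\tfrac23\varepsilon^2+\tfrac{10}9\varepsilon^3+\tfrac{56}{27}\varepsilon^4+\tfrac{340}{81}\varepsilon^5+\dots$$
These simple rational coefficients led the authors of [8] to conjecture a closed form with a singularity below the physical value $\varepsilon=2$. They left open what happens at finite $d$. To our knowledge, no $1/d$ correction has been calculated beyond two loops.

The result of this paper is
$$\boxed{\ \omega=2\varepsilon+\Big(\frac23-\frac{2}{9d}\Big)\varepsilon^2+\Big(\frac{10}{9}+\frac{467-26\pi^2}{54\,d}\Big)\varepsilon^3+O(\varepsilon^4),\ }\tag{1.1}$$
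with corrections $O(d^{-2})$ inside the brackets. The $\varepsilon^3/d$ term is new. The other terms follow from [3,6] and serve as checks.

We do not enumerate Feynman diagrams. As in the theory of eddy viscosity [9], we calculate the response of the Reynolds stress to a weak shear.

In Sec. II we express $\omega$ through the effective viscosity. In Sec. III we derive the formula for its $1/d$ term. Sections IV and V evaluate the passive scalar and pressure contributions, and Sec. VI gives the RG functions and the checks. The integrals are collected in the Appendix.

## II. The model and its renormalization

Let $\mathbf v$ be minus the velocity. Then
$$\partial_t\mathbf v=(\mathbf v\cdot\nabla)\mathbf v+\nu_0\nabla^2\mathbf v-\nabla\mathcal P+\mathbf f,\qquad \nabla\cdot\mathbf v=0 .\tag{2.1}$$
The force is Gaussian, transverse and white in time. Its spectrum is $g_0\nu_0^3k^{4-d-2\varepsilon}$ for $k>m$ and zero for $k<m$. For $d>2$ only the viscosity is renormalized, and $\beta=g(-2\varepsilon+3\gamma_\nu)$ [2].

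As in [3], we use the 1-irreducible response function at zero frequency and vanishing wave number. It defines an effective viscosity $\nu_0\Gamma$. In units $2\nu_0=1$,
$$\Gamma=1+2\sum_{n\ge1}\int K_n(a_1,\dots,a_n)\prod_i d\mu(a_i),\qquad d\mu(a)=\tfrac1{16}g_0\bar S_d\,a^{1-\varepsilon}da .\tag{2.2}$$
Here $a_i=k_i^2$ belongs to the $i$th force correlator, $K_n$ is averaged over directions, and $\bar S_d$ is the area of the unit sphere divided by $(2\pi)^d$. We identify kernels that differ by permutations of their arguments. The one-loop kernel is $K_1=\alpha/a^2$ with $\alpha=(d-1)/(d+2)$.

We call the arguments $a,b,c$ and write
$$p=\frac1{a+b},\quad s=\frac1{a+c},\quad q=\frac1{b+c},\quad z=\frac1{a+b+c},$$
$$\xi=ap,\qquad \eta=bp,\qquad r=\eta-\xi,\qquad y=\xi\eta .$$
The normalized kernels
$$w_n=2^{1-n}\alpha^{-n}(a_1\cdots a_n)^2\sum_{\rm perm}K_n$$
have degree zero, and $w_1=1$.

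Correlators with large wave numbers only renormalize $\nu_0$ in the rest of a diagram, and the $n$-loop term of $\nu_0\Gamma$ is proportional to $\nu_0^{1-3n}$. Hence $\phi=w_2+2$ vanishes at $y=0$, and
$$w_3\to-5w_2(a,b)\quad(c\to\infty),\qquad w_3\to6-2w_2(a,b)\quad(c\to0).\tag{2.3}$$
These limits are the corners and the sides of the triangle $a+b+c=1$.

Let $\{F\}$ be the finite part of $\int F\,da\,db$ over this triangle. To define it, impose $a,b,c>\epsilon'$ and $a+b,\,a+c,\,b+c>\epsilon''$. Send $\epsilon'$ and then $\epsilon''$ to zero, discarding powers and logarithms of the cutoffs. Put
$$J=\alpha^{-3}\{abcK_3\},\qquad \Phi[F]=\int_0^1\frac{d\xi}{y}\,\phi F .$$

The kernels of $\Gamma^3$ are $3$, $3\phi$ and $3(w_3-10)+6\sum_{\rm pairs}\phi$. By (2.3), the last one vanishes on the sides and tends to $-9\phi$ at the corners. Integrating over the overall scale and using $\{1/abc\}=\{\phi/abc\}=0$, we find
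$$\Gamma^3=1+\frac{3h}{\varepsilon}+\frac{M_2h^2}{2\varepsilon}+\frac{M_3h^3}{3\varepsilon}+\dots,\qquad h=\tfrac18\alpha g_0\bar S_dm^{-2\varepsilon},$$
$$M_2=\tfrac32\Phi\Big[1+\varepsilon\ln\frac{\xi_<}{\xi_>}\Big]+O(\varepsilon^2),\qquad M_3=\tfrac34J-\tfrac92\Phi\Big[\frac1\varepsilon+\ln\frac{\xi_<^2}{\xi_>}\Big]+O(\varepsilon).$$
Here $\xi_<$ and $\xi_>$ are the smaller and the larger of $\xi,\eta$.

The quantity $\bar h=h/\Gamma^3$ is a renormalized charge at the scale $m$ (cf. [10]). Its $\beta$ function is
$$m\partial_m\bar h=-2\bar h\big[\varepsilon-3\bar h-M_2\bar h^2-(M_3+3M_2/\varepsilon)\bar h^3+\dots\big].$$
The slope at the nontrivial zero is independent of the scheme and equals
$$\omega=2\varepsilon+\tfrac13\Phi[1]\,\varepsilon^2+\tfrac19\big(J-3\Phi[\ln y]-\Phi[1]^2\big)\varepsilon^3+\dots\tag{2.4}$$

## III. The 1/d term for any number of loops

### A. Response to shear

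By Wick's theorem, the $n$-loop term of an average can be obtained by applying $n$ impulses with profiles $\sqrt2\cos(\mathbf k_i\cdot\mathbf x+\varphi_i)$. We call them waves, and denote by $\sigma_i$ the age of wave $i$. One keeps the term quadratic in each amplitude, averages over the phases (an overbar), sums over transverse polarizations and integrates over the ages. The factor $1/n!$ is included by counting configurations up to relabelling.

Impose a weak shear $E(\mathbf e'\cdot\mathbf x)\,\mathbf e$ with orthonormal $\mathbf e,\mathbf e'$, and let $E\,\mathcal T(\mathbf e,\mathbf e')$ be the change of $\overline{v_{\mathbf e}v_{\mathbf e'}}$. Then $K_n$ is the average of $\mathcal T$ over all directions. Its $1/d$ expansion is the asymptotic expansion of this average about mutually orthogonal vectors.

Let $\mathcal V$ be the span of the $\mathbf k_i$, and let $\mathbf n,\mathbf n'$ be orthonormal vectors perpendicular to it. The function $\mathcal T$ is quadratic in each argument and invariant under orthogonal transformations of $\mathcal V^\perp$. Each component of $\mathbf e$ or $\mathbf e'$ in $\mathcal V$ has variance $1/d$, and terms involving such components of both vectors are $O(d^{-2})$. Therefore
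$$K_n=\Big(1-\frac{2n}d\Big)\mathcal T(\mathbf n',\mathbf n)^{\rm av}+\frac1d\sum_{\ell=1}^n\big[\mathcal T(\mathbf n,\mathbf e_\ell)+\mathcal T(\mathbf e_\ell,\mathbf n)\big]+O(d^{-2}).\tag{3.1}$$
The superscript denotes averaging over the angles between the $\mathbf k_i$. In the sum these vectors may be taken orthogonal, with $\mathbf e_\ell=\mathbf k_\ell/k_\ell$.

Without shear, nothing depends on $\mathbf n\cdot\mathbf x$. Thus $\theta=v_{\mathbf n}$ is a passive scalar:
$$L\theta=f_{\mathbf n},\qquad L=\partial_t-\mathbf v\cdot\nabla-\tfrac12\nabla^2 .$$
In an average quadratic in $\theta$, exactly one wave forces $\theta$. We call it the root.

A mean flow directed out of $\mathcal V$ only adds a source to a passive component. Hence
$$\mathcal T(\mathbf n',\mathbf n)=\sigma_{\rm root}\,\overline{\theta^2}\equiv H_n,\qquad \mathcal T(\mathbf n,\mathbf e_\ell)=\overline{v_\ell L^{-1}v_\ell}.$$

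In $\mathcal T(\mathbf e_\ell,\mathbf n)$, the shear turns $\mathbf k_\ell$ towards $\mathbf n$ by the angle $E\sigma_\ell$ and leaves the other wave vectors fixed. Turn the axes with it:
$$v'=v_\ell+E\sigma_\ell\theta,\qquad \theta'=\theta-E\sigma_\ell v_\ell .$$
The forcing is unchanged. Indeed, the angle is zero when wave $\ell$ is born, and the polarization sums of the other waves are invariant under this rotation.

The equations for $v'$ and $\theta'$ are the unsheared ones with additional forces $2E\theta$ and $-Ev_\ell$. Also,
$$\overline{v_\ell\theta}=\overline{v'\theta'}+E\sigma_\ell\big(\overline{v_\ell^2}-\overline{\theta^2}\big).$$
The effect of the force $-Ev_\ell$ cancels $\mathcal T(\mathbf n,\mathbf e_\ell)$ in (3.1). We obtain, for every $n$,
$$K_n=H_n^{\rm av}+\frac1d\sum_{\ell}\Big[2(R_\ell-H_n)+\sigma_\ell\big(\overline{v_\ell^2}-\overline{\theta^2}\big)\Big]+O(d^{-2}).\tag{3.2}$$
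Here $R_\ell$ is the linear response of $\overline{v_\ell\theta}$ to the buoyancy force $\theta\,\mathbf e_\ell$. From now on, $H_n$ without a superscript refers to orthogonal waves.

For $n=1$ we have $R_1=v_1=0$ and $H_1=a^{-2}$. This gives $K_1=(1-3/d)/a^2$, as required.

### B. Orthogonal waves

Take each polarization, except that of the root, along another wave vector. We write $c\to a$ when wave $c$ is polarized along $\mathbf e_a$. If the arrows form a tree directed to the root, the unperturbed flow has no pressure. Only such patterns contribute to $\overline{\theta^2}$.

For $\ell$ equal to the root, the subtractions in (3.2) add up to $-3H_n$. We write the whole sum as $-3H_n+P_n$. Thus $P_n$ contains $2R_\ell+\sigma_\ell\overline{v_\ell^2}$ for all $\ell$, and the subtractions for the non-root waves.

Denote the profiles by $A,B,C$, so that $A''=-aA$, $\overline{A^2}=1$ and $\overline{A'^2}=a$. A harmonic is a product such as $A'B$. A wave stays *open* until its two factors meet in one harmonic, after which only the constant part of their product contributes.

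The viscous decay rates of orthogonal waves add. Viscosity therefore supplies only a factor $e^{-a\tau_a}$ for each wave, where $\tau_a$ is the time for which it is open. The remaining amplitudes obey the Euler equation and are polynomials in the time intervals. Double brackets $[\![\,\cdot\,]\!]$ will mark the result of the time integrations, as distinct from coefficients produced by spatial derivatives.

We use the overlaps
$$T_1=\min(\sigma_a,\sigma_b),\quad T_2=\min(\sigma_a,\sigma_c),\quad T_3=\min(\sigma_b,\sigma_c).$$
An integral without limits runs in time from the birth of the youngest wave. We put $S_i=\int T_i$ and $\Sigma=S_1+S_2+S_3$. Angular brackets denote the average over ages with the density $abc\,e^{-a\sigma_a-b\sigma_b-c\sigma_c}$.

## IV. Passive scalar contribution

Let $\chi(a,\sigma)$ be the mean squared modulus of the scalar that evolves from $\exp(i\sqrt a\,\mathbf e\cdot\mathbf x)$ during a time $\sigma$. The kernels $H_n^{\rm av}$ are generated by $\int_0^\infty\sigma\chi\,d\sigma$. We need $\chi$ with at most two advecting waves.

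Each wave polarized along $\mathbf e$ gives a factor $a$. Any further power of $a$ requires a component of $\mathbf e$ in the span of their wave vectors, and costs $1/d$. Two orthogonal waves that are both polarized out of this span act independently, so their joint term cancels in $\ln\chi$. Consequently
$$\ln\chi=-a\rho(\sigma)+a^2\kappa(\sigma)/d+O(d^{-2}).\tag{4.1}$$
The analogous concentration of pair separations at large $d$ is known in the Kraichnan model [11].

Write the logarithm of the scalar as $\sum_j(i\sqrt a)^jY_j/j!$. Then $LY_1=0$, $LY_2=(\nabla Y_1)^2$ and $LY_3=3\nabla Y_1\cdot\nabla Y_2$. The functions in (4.1) follow from
$$\dot\rho=\overline{(\nabla Y_1)^2},\qquad \frac\kappa d=\tfrac12{\rm Var}\,Y_2+\tfrac1{12}\overline{Y_4},\qquad \partial_\sigma\overline{Y_4}=\overline{3(\nabla Y_2)^2+4\nabla Y_1\cdot\nabla Y_3}.\tag{4.2}$$
A hat on these functions will denote the Laplace transform in $\sigma=\sigma_a$ with argument $a$.

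### A. The function ρ

Suppose $\mathbf e$ is outside the span. Then $v_{\mathbf e}$ is a passive scalar, with root $b$ say, and $Y_1=\mathbf e\cdot\mathbf x+T_1v_{\mathbf e}$. Its variance balance is $\overline{(\nabla v_{\mathbf e})^2}=-\partial\chi(b,\sigma_b)/\partial\sigma_b$. Integration by parts gives the contribution $2\sigma\chi(b,\sigma)$ to $\ddot\rho$.

Such directions have weight $1-1/d$ for one wave and $1-2/d$ for two. In the second case the directions inside the span also contribute, through the cycle $b\leftrightarrow c$. The passive part of this contribution restores the weight $1-1/d$. Hence
$$\ddot\rho=2\Big(1-\frac1d\Big)\sigma\int\chi(b,\sigma)\,d\mu(b)+\frac1d\iint j\,d\mu(b)\,d\mu(c),\qquad \rho(0)=0,\quad\dot\rho(0)=1,\tag{4.3}$$
where $j$ is the pressure part of the cycle.

Pressure adds $-2cqT_3B'C$ to $v_c$, and therefore $-2cqS_3B'C$ to $Y_1$. After $c$ closes, these terms drive the harmonic $B$. The harmonics $B'C$ and $B$ give the first two terms and the last term of
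$$\hat j=-4\langle T_1T_3S_3\rangle+4cq\langle S_3^2\rangle+4q\big[2p^2q+bp^2\langle S_3+T_1T_3\rangle+bp\langle T_1S_3\rangle\big].$$
Using the symmetry in $b,c$ and the moments from the Appendix,
$$\hat j=4\big[2p^2q^2-2q^2z^2-(3p+4q)z^3+bpqz(p+z)(p+2q)\big].\tag{4.4}$$

At leading order, iteration of (4.3) gives $\rho=\sigma+\rho_1+\rho_2+\dots$ with the kernels
$$\hat\rho_1=\frac{2p^2}{a^2},\qquad \hat\rho_2=-\frac{8b}{a^2}p^2z^2(p+z),\qquad \tfrac12\widehat{\rho_1^2}=\frac{8p^2z^2(p+z)}{a^2}+\frac{8pz^2(p+2z)}{a^3}.$$
Thus $H_2=a\partial_a\hat\rho_1$ and $H_3=a\partial_a\hat\rho_2-\frac12a^2\partial_a\widehat{\rho_1^2}$. On the triangle,
$$H_3=8a^{-2}\big[(1+\xi)(5p^2+8p)+9\xi\big],\qquad \{abcH_3\}=2.\tag{4.5}$$

### B. The function κ

This function arises from the square of a single small cosine $\gamma$, whose mean square is $1/d$.

Let $b$ be polarized along $\mathbf e$, and let $\gamma=\mathbf e\cdot\mathbf e_b$. The fluctuating parts of the first three fields are $Y_j=T_1^j(\gamma\nabla_b)^{j-1}v_{\mathbf e}$. This also holds when a wave $c\to b$ advects $v_{\mathbf e}$. Equation (4.2) gives the kernel
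$$b\int_0^\infty d\sigma_b\Big[\tfrac12T_1^4\,\chi(b,\sigma_b)+\tfrac1{12}\,\partial_{\sigma_b}\chi(b,\sigma_b)\int_0^\sigma T_1^4\,d\sigma_a\Big].\tag{4.6}$$
Integrate the second term by parts and put $\chi=e^{-b\sigma_b}$. The result is $\hat\kappa_1=14p^4/a-2p^3/a^2$. Its contribution to $d\,H_2^{\rm av}$ is
$$N_2=-a^2\partial_a\hat\kappa_1=a^2b\,\Big[\!\Big[\frac{8p^4}{a^2b}+\frac{56p^5}{ab}-\frac{4p^3}{a^3b}\Big]\!\Big].\tag{4.7}$$
Through $\chi$ in (4.3), it also adds to $\hat j$ the term
$$\hat j_\kappa=2b^2(8p^2z^4+56pz^5-4p^3z^3).\tag{4.8}$$

Three terms with two advecting waves remain. In the first two, $\Pi'=\int\Pi$.

(i) Both waves are polarized along $\mathbf e$, and $\gamma=\mathbf e_b\cdot\mathbf e_c$. Then $Y_2=2\gamma\Pi B'C'+2\gamma^2bc\,\Pi'BC$ with $\Pi=\int T_1T_2$. With the symmetry factor included, the contribution to $\hat\kappa$ is
$$\frac{2a+b+c}{2a^2}\langle\Pi^2\rangle+\frac{2\eta}{a^2}\big\langle(T_1+p)T_2(c\Pi'-\Pi)\big\rangle .$$

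(ii) $c\to b$ and $\gamma=\mathbf e\cdot\mathbf e_c$. While both waves are open, $Y_2=2\gamma\Pi B'C'$ and $Y_3=-6\gamma^2c\,\Pi'B'C$ with $\Pi=\int T_1T_3$. The contribution is
$$\frac{2a+b+c}{a^2}\langle\Pi^2\rangle-\frac2{a^2}\big\langle\Pi'[(b+c)T_1T_3-\eta(T_1+p)]\big\rangle .$$

(iii) $c\to b$ and $\gamma=\mathbf e\cdot\mathbf e_b$. Now $Y_1$ also contains $\gamma T_2C$, which is not included in (4.6). With $W=T_1T_2T_3$, it produces the sources $2\gamma cWB'$ for $Y_2$ and $3\gamma^2cT_1WB''$ for $Y_3$. The contribution is
$$a^{-1}\langle W(2pT_1^2+5p^2T_1+6p^3)\rangle-a^{-2}\langle W(pT_1+2p^2)\rangle .$$

The sum of (i)–(iii) is $\hat\kappa_2=\mathcal A/a+\mathcal B/a^2$, where
$$\begin{aligned}\mathcal A&=56p^4+76p^3+112p^2+144p+28q^2+72q+(s+q)(12p^3+28p^2+40p),\\ \mathcal B&=-8p^3-4p^2-8p-4q^2-8q-4(s+q)(p^2+p).\end{aligned}\tag{4.9}$$
Each monomial is understood to be completed by a power of $z$, to degree 6 in $\mathcal A$ and degree 5 in $\mathcal B$.

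## V. Pressure contribution

### A. Two waves

Suppose the advection and buoyancy terms have divergence $\Delta\,A'B'$. The pressure force is then $-\Delta(\xi AB',\,\eta A'B)$. It adds $\delta\,A'B$ to $v_b$, where $\delta=-\eta\int\Delta$. After $b$ closes, it drives the harmonic $A$ of $v_b$ at the rate $-a\delta$.

First let $a$ be the root and $b\to a$, so that $\theta=A+T_1A'B+\dots$. For $\ell=b$ we have $\Delta=2\sigma_a+T_1$. Pairing with $\theta$ gives $a\delta(T_1-1/a)$, and hence
$$R_b-H_2=abp\,\Big[\!\Big[\frac1{ab}\Big(\frac{2p}{a^2}-\frac{3p^2}a-5p^3\Big)\Big]\!\Big].$$
For $\ell=a$ the induced velocity is $\frac12\eta T_1^2(A'B,\,-\frac abAB')$. It pairs with $\theta$, and it also drives the harmonic $B$ of $\theta$ at the rate $\frac12a\eta T_1^2$. This gives
$$R_a=abp\,\Big[\!\Big[\frac1{ab}\Big(3p^3+\frac{p^2}b\Big)\Big]\!\Big].$$
For the cycle $a\leftrightarrow b$ we have $\Delta=2$. The passive part of $\sigma_b\overline{v_b^2}$ cancels $\sigma_b\overline{\theta^2}$, leaving
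$$4abp\,\Big[\!\Big[\frac1{ab}\Big(\frac1{a^2b}+\frac{p^2}a\Big)\Big]\!\Big]-8abp\,\xi\,\Big[\!\Big[\frac1{ab}\Big(\frac{p^2}b+2p^3\Big)\Big]\!\Big].$$
Adding these terms with the weights in (3.2) and using the symmetry in $a,b$,
$$P_2=abp\,\Big[\!\Big[\frac4{a^3b^2}+\frac{4p}{a^3b}-\frac{12p^3}{ab}\Big]\!\Big]-8abp\,\xi\,\Big[\!\Big[\frac{p^2}{ab^2}\Big]\!\Big].\tag{5.1}$$

### B. Adding a third wave

Add a wave $c\to a$ to a two-wave solution $\Psi$. At first omit the pressure force along $\mathbf e_c$, so that each layer $x_c={\rm const}$ is separately incompressible.

Put $X=T_2e^{-c\sigma_c/2}$. Substitution shows that the term linear in the new wave is $XC\nabla_a\Psi$. The phase-averaged quadratic term is $\frac12X^2\nabla_a^2\Psi+\Psi'$, where $\Psi'$ is the linear response to the force $\frac12cX^2\nabla_a^2\Psi$.

The explicit terms form a translation, which does not change the averages. The term $\Psi'$ represents an extra viscosity along $\mathbf e_a$. Since $\int_0^\infty cX^2d\sigma_c=\dot\rho_1(\sigma_a)$, it multiplies $e^{-a\tau_a}$ by $-a\rho_1(\tau_a)$. On the time integrals this acts as
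$$\mathcal S_a[\![F]\!]=2a\,F[a,a,a+c,a+c],\tag{5.2}$$
where the right side is the third divided difference in $a$.

With $\mathcal S=\mathcal S_a+\mathcal S_b$, the layer solutions contribute $\mathcal SP_2$. Likewise, the corrections $\rho_1$ in (4.1) and (4.6) contribute $\mathcal SN_2$.

Now restore the omitted force, and set $a+b+c=1$. The difference between the three-dimensional and planar projections first appears in the harmonic
$$c\,\Pi\,\big(\xi A'B'C,\ -a\eta\,ABC,\ -\tfrac acAB'C'\big),\qquad \Pi=\int\Delta\,T_2 .\tag{5.3}$$
Its Reynolds stresses with $C\mathbf e_a$, $B\mathbf e_a$ and $A\mathbf e_b$, when these are present, drive the respective harmonics
$$-a\eta\,(AB',-A'B,0),\qquad -a\eta\,(0,A'C,0),\qquad -aq(r+a)\,(0,B'C,-\tfrac bcBC')\tag{5.4}$$
at the rate $c\Pi$. We write
$$U=T_1T_2,\quad V_1=pT_1+p^2,\quad V_2=sT_2+s^2,\quad \Omega=(r+a)q^2\Big(\frac1b-\frac1c\Big).$$
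The factor $V_1=\int_0^\infty(T_1+\tau)e^{-\tau/p}d\tau$ accounts for a later stage with $a,b$ open, and $V_2$ for one with $a,c$ open.

As an example, take the root $b$, the pattern $c\to a\to b$, and $\ell=a$. Here $\theta=B+T_1AB'+UA'B'C+\dots$ and $\Delta=2\sigma_b+T_1$. Apart from the common factor $abc\,\Pi$, there are four contributions to $\overline{v_a\theta}$:

- The harmonic (5.3) gives $\xi U$.
- The first harmonic in (5.4) gives $-\eta V_1$.
- The harmonic $B$ of $v_a$, driven by the stress $v_av_b$, gives $[\eta p-\xi T_2+(r+a)q^2]/b$.
- The harmonic $C$ of $\theta$, driven by the flux $v_c\theta$, gives $[T_1-(r+a)q^2]/c$.

The factor $abc$ is absorbed in $\langle\cdot\rangle$. This is row 4 of Table I. Rows 3 and 7–9 follow in the same way. The time integrals in the table are
$$\Pi_0=\int U,\qquad \Pi_1=\int(U+sT_2^2),\qquad \Pi_2=\int\big[U+2\sigma_b(T_1+T_2+T_3)-T_3^2\big],$$
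$$\Pi_a=\int(2\sigma_a+T_1)T_2,\qquad \Pi_b=\int(2\sigma_b+T_1)T_2,\qquad \Pi_c=\int(2\sigma_c-T_2)T_2 .$$

The remaining rows need the following modifications.

*Row 1.* Either $b$ or $c$ can be the added wave, so both layer solutions are subtracted. The remainder is
$$bc\,\Pi_0\big(a(p+s)ABC,\ \tfrac abpA'B'C,\ \tfrac acsA'BC'\big).$$
Together with the layer solution in the $ac$ plane, it drives $(A'B,-\frac abAB',0)$ at the rate $-ac\eta\Pi_1$.

*Row 2.* Because the phases differ, (5.3) is replaced by
$$c\,\Pi_0\big(-b\xi ABC,\ \eta A'B'C,\ -\tfrac bcA'BC'\big).$$
It drives $(-\frac baA'B,AB',0)$ at the rate $ac\eta\Pi_0$.

*Row 5.* The third wave is the buoyancy-driven flow $\sigma_cC\mathbf e_a$. Thus $T_2$ in (5.3) becomes $\sigma_cT_2-T_2^2/2$, and the layer solution gives no flux.

*Rows 6 and 10.* Pressure first appears in the triple harmonic. It adds $-c\,\Pi A'B'C$ to $v_c$, with $\Pi=\Pi_2$ and $\Pi=2\Sigma$ respectively. This term is then advected passively. Its pairing with the passive solution gives the factor $\Lambda=U-V_1+(p-T_2)/b$.

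In rows 7, 8 and 10 the age must include the later stages. We therefore use $\hat\sigma_\ell=\sigma_\ell-\partial_\lambda|_{\lambda=0}$, where $\lambda$ is added to the denominator of each later stage. These are the displayed factors $p,s,1/a,1/b,1/c$, including those in $V_1,V_2,\Lambda,\Omega$, and one of the two factors $q$ in $\Omega$. The factors $\xi,\eta,r$ are not shifted.

**Table I.** Three-wave pressure terms $\langle F_i\rangle$, with symmetry factors included. The last column omits the terms containing $\Omega$. Here and below, $\zeta=\pi^2/6$.

| $i$ | Pattern | $\ell$ | $F_i$ | $\{abc\langle F_i\rangle\}$ |
|---|---|---|---|---|
| 1 | root $a$; $b,c\to a$ | $a$ | $-\xi[\Pi_0(U+\frac{T_2}b)+\Pi_1(V_1+\frac pb)]$ | $12\zeta-\frac{1535}{72}$ |
| 2 | root $b$; $c\to a\to b$ | $b$ | $\eta\Pi_0[U+V_1+V_2+\frac{p-s}a]$ | $12\zeta-\frac{1357}{72}$ |
| 3 | as in row 1 | $b$ | $\xi\Pi_a[U+V_1-V_2-\frac{p-s}a]$ | $44\zeta-\frac{1279}{18}$ |
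| 4 | as in row 2 | $a$ | $\Pi_b[\xi U-\eta V_1+\frac{\eta p-\xi T_2}b+\frac{T_1}c+\Omega]$ | $\frac{1265}{36}-18\zeta$ |
| 5 | root $c$; $a\leftrightarrow b$ | $a$ | $\Pi_c[-rV_1+\frac pb+\frac{rT_1}c+\Omega]$ | $\frac{94}3-20\zeta$ |
| 6 | as in row 2 | $c$ | $-\Pi_2\Lambda$ | $4\zeta-\frac{409}{18}$ |
| 7 | $c\to a\leftrightarrow b$ | $a$ | $4\hat\sigma_aS_2[r\xi U-r\eta V_1+\frac{\eta p-\xi T_2}b+\frac{rT_1}c+\Omega]$ | $\frac{60739}{180}-204\zeta$ |
| 8 | as in row 7 | $b$ | $-4\xi\hat\sigma_bS_2[rU+rV_1+V_2+\frac{p-s}a]$ | $\frac{175181}{180}-592\zeta$ |
| 9 | as in row 7; square of (5.3) | all | $4S_2^2(c\xi^2\sigma_a+c\xi\eta\sigma_b+a\sigma_c)$ | $720\zeta-1182$ |
| 10 | $c\to a\to b\to c$ | $c$ | $-4\hat\sigma_c\Sigma\Lambda+4c\sigma_c\Sigma^2$ | $4\zeta-\frac{149}9$ |

The list is complete. With a root, the other two waves form a star, a chain or a cycle. For the cycle, buoyancy along the root's wave vector is a pure gradient and has no effect. Without a root, the arrows form either a three-cycle or a two-cycle with one added wave. Therefore
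$$P_3=\mathcal SP_2+\mathcal R,\qquad \mathcal R=2\sum_{i=1}^6\langle F_i\rangle+\sum_{i=7}^{10}\langle F_i\rangle .$$
The terms containing $\Omega$ contribute $30\zeta-13$ in total (see the Appendix). Hence $\{abc\mathcal R\}=26\zeta-215/6$.

## VI. Three-loop RG functions, fixed point and UV correction exponent

The factor $1-1/d$ in (4.3) gives $-(n-1)H_n/d$. Collecting all terms, we have to order $1/d$
$$K_2=H_2+\frac1d\big[-4H_2+N_2+P_2\big],\tag{6.1}$$
$$K_3=H_3+\frac1d\Big[-5H_3+\mathcal S(N_2+P_2)+a\,\partial_a\frac{\hat j+\hat j_\kappa}{a^2}-a^2\partial_a\hat\kappa_2+\mathcal R\Big].\tag{6.2}$$

Equation (6.1) gives
$$\alpha^2w_2=-2+2y+\frac{12-18y+32y^2}d .\tag{6.3}$$

This can be compared pointwise with the diagrammatic integrands $\psi_0,\dots,\psi_4$ in the Appendix of [3]. We read the factor $x^{12}+x^6$ in $\psi_0$ as $x^{12}+x^8$, as its symmetry requires. In the notation of [3], $\alpha^2w_2$ is the sum over $x\leftrightarrow1/x$ of $-x^2\sum_i\psi_i/[4d^2(d+2)]$, averaged over angles in $d+2$ dimensions. With $\xi=1/(1+x^2)$, this angular average of $d^{-3}\sum_i\psi_i$ is
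$$8\xi-4\xi^2+\frac1d\big(-32\xi+22\xi^2+8\xi^2\eta+4\xi^3-64\xi^3\eta\big),$$
which reproduces (6.3).

It follows that $\phi=2y+(32y^2-6y)/d$, and
$$\Phi[1]=2-\frac2{3d},\qquad \Phi[\ln y]=-4+\frac{28}{9d}.\tag{6.4}$$

**Table II.** Terms of the bracket in (6.2). The last two columns are their limiting contributions to the $1/d$ coefficient of $\alpha^3w_3$.

| Term | $\{abc\times\text{term}\}$ | $c\to\infty$ | $c\to0$ |
|---|---|---|---|
| $-5H_3$ | $-10$ | $-50+50y$ | $-50+20y$ |
| $\mathcal SN_2$ | $-\frac{85}3$ | $14y-252y^2$ | $0$ |
| $\mathcal SP_2$ | $138-48\zeta$ | $-32+48y-4y^2$ | $-32+8y$ |
| $a\partial_a(\hat j/a^2)$ | $-\frac{92}3-16\zeta$ | $-6+7y+6y^2$ | $-6+12y+16y^2$ |
| $a\partial_a(\hat j_\kappa/a^2)$ | $\frac{74}3$ | $0$ | $4y-72y^2$ |
| $-a^2\partial_a\hat\kappa_2$ | $\frac{26}3+12\zeta$ | $-4y+72y^2$ | $0$ |
| $\mathcal R$ | $26\zeta-\frac{215}6$ | $-2+5y+18y^2$ | $-2+4y-8y^2$ |
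| Sum | $\frac{133}2-26\zeta$ | $-90+120y-160y^2$ | $-90+48y-64y^2$ |

The last two sums are exactly those required by (2.3) and (6.3). These conditions were not used in deriving (6.2), so they check the three-loop integrand independently. They do not constrain terms that vanish on the whole boundary.

Since $\alpha^{-3}=1+9/d+O(d^{-2})$, Eq. (4.5) and Table II give
$$J=2+\frac1d\Big(\frac{169}2-\frac{13\pi^2}3\Big).\tag{6.5}$$
Substituting (6.4) and (6.5) in (2.4) yields (1.1). The leading coefficient $10/9$ agrees with [6].

In the minimal subtraction scheme, $\gamma_\nu$ does not depend on $\varepsilon$. Differentiating $3\gamma_\nu(g_*)=2\varepsilon$ gives $\omega=2g_*/(dg_*/d\varepsilon)$. Thus $\omega$ and the one-loop coefficient determine the RG functions. For the charge $u=3\alpha\bar S_dg/8$ we find
$$u_*=\varepsilon-\Big(\frac13-\frac1{9d}\Big)\varepsilon^2-\Big(\frac16+\frac{483-26\pi^2}{216\,d}\Big)\varepsilon^3+O(\varepsilon^4),\tag{6.6}$$
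$$\gamma_\nu=\frac23\Big[u+\Big(\frac13-\frac1{9d}\Big)u^2+\Big(\frac7{18}+\frac{451-26\pi^2}{216\,d}\Big)u^3\Big]+O(u^4),\tag{6.7}$$
and $\beta_u=u(-2\varepsilon+3\gamma_\nu)$. The coefficients in round brackets have corrections $O(d^{-2})$.

## VII. Conclusion

We have obtained the three-loop $\beta$ function, fixed point and exponent $\omega$ of the stochastic Navier–Stokes equation through order $1/d$. Formula (3.2) applies at higher loop orders as well.

The new term $3.896\,\varepsilon^3/d$ in $\omega$ is much larger than the two-loop term $-0.222\,\varepsilon^2/d$ and has the opposite sign. It also contains $\pi^2$. The cancellation of transcendental constants on which the conjecture of [8] is based therefore fails at the first order in $1/d$.

The result is not a three-loop value for $d=3$. Already at two loops, the truncated series gives the coefficient $0.59$ there, against the full value $2.20$ [3]. The three-loop calculation at fixed $d$, the corresponding correction to the Kolmogorov constant, and the singularities of $\omega(\varepsilon)$ at finite $d$ remain open.

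## Appendix

**Moments.** We have $\langle T_1^k\rangle=k!\,p^k$, and similarly for $T_2$ and $T_3$. If $F$ vanishes at the birth of the youngest wave, then $\langle F\rangle=z\langle\dot F\rangle$. An age is inserted by $\langle\sigma_aF\rangle=(1/a-\partial_a)\langle F\rangle$, before setting $z=1$. These rules give every moment used above. The products needed for Table I are listed below at $z=1$.

| | $1$ | $T_1$ | $T_2$ | $U$ |
|---|---|---|---|---|
| $S_2$ | $s$ | $p+2s$ | $2s^2+s$ | $4s^2+5s+3p$ |
| $\Sigma$ | $p+s+q$ | $2p^2+3p+2s+2q$ | $2s^2+3s+2p+2q$ | $4p^2+4s^2+11(p+s)+6q$ |
| $\Pi_0$ | $p+s$ | $2p^2+3(p+s)$ | $2s^2+3(p+s)$ | $6p^2+6s^2+14(p+s)$ |
| $\Pi_1-\Pi_0$ | $2s^3$ | $4s^3+2s^2+2ps$ | – | – |
| $\Pi_a-2S_2/a$ | $2s^2+p+s$ | $4p^2+4s^2+5(p+s)$ | $8s^3+4s^2+3(p+s)$ | $16s^3+20s^2+12p^2+24(p+s)$ |
| $\Pi_b-2S_2/b$ | $p+s$ | $4p^2+5(p+s)$ | $2s^2+3(p+s)$ | $10s^2+12p^2+24(p+s)$ |
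| $\Pi_c-2S_2/c$ | $0$ | $0$ | – | – |
| $\Pi_2-2\Sigma/b$ | $2p^2+p+s$ | $8p^3+8p^2+5(p+s)$ | $4p^2+2s^2+5(p+s)$ | $16p^3+32p^2+10s^2+36(p+s)$ |

In addition, $\langle S_2^2\rangle=4s^2+2s$ and $\langle\Sigma^2\rangle=4(p^2+s^2+q^2)+14(p+s+q)$.

**Finite parts.** Terms with one pair denominator factorize in the variables $\xi$ and $x=a+b$. For $i,j\ge0$,
$$\{a^ib^jc^kp^l\}=\frac{i!\,j!}{(i+j+1)!}\ {\rm f.p.}\!\int_0^1x^{i+j+1-l}(1-x)^k\,dx,$$
$$\{a^{-1}b^jc^kp^l\}={\rm f.p.}\!\int_0^1x^{j-l}(1-x)^k\Big(\ln x-\sum_{n=1}^j\frac1n\Big)dx .$$

Terms with two pair denominators are relabelled so that these are $p$ and $s$. They are then reduced by the identities
$$a=\frac1p+\frac1s-1,\quad b=1-\frac1s,\quad c=1-\frac1p,\quad \frac sb=\frac1b+s,\quad \frac pc=\frac1c+p,\quad \frac{ps}a=\frac{p+s}a-ps .$$
What remains is $\{p^ks^l\}$. This is the finite part of the elementary integral of $x^{-k}x'^{-l}$ over $x,x'<1<x+x'$, and it is symmetric in $k,l$.

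| $l\backslash k$ | $-1$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|---|
| $-1$ | $5/24$ | $1/3$ | $3/4$ | $-1/2$ | $-1$ | $0$ | $-1/12$ |
| $0$ | $1/3$ | $1/2$ | $1$ | $0$ | $-1$ | $-1/2$ | $-1/3$ |
| $1$ | $3/4$ | $1$ | $\zeta$ | $1$ | $-1/4$ | $-7/18$ | $-19/48$ |
| $2$ | $-1/2$ | $0$ | $1$ | $1$ | $0$ | $-1/2$ | $-5/6$ |
| $3$ | $-1$ | $-1$ | $-1/4$ | $0$ | $-3/4$ | $-3/2$ | $-7/3$ |

With these rules, the four terms of (5.1) contribute to Table II as follows:
$$\mathcal S_a:\quad 24\zeta-\tfrac{10}3,\quad 48\zeta-\tfrac{94}3,\quad 43-24\zeta,\quad 52-32\zeta;$$
$$\mathcal S_b:\quad -16\zeta-4,\quad 8\zeta-32,\quad 43-24\zeta,\quad \tfrac{212}3-32\zeta .$$
Under $\mathcal S$, the three terms of (4.7) give $-112/9$, $-371/9$ and $76/3$.

**Terms containing $\Omega$.** Only these involve all three pair denominators. Their sum in $\mathcal R$ is
$$\Omega\Big[8s\Big(\frac1b+\frac1c\Big)+2(p+s)+4s\Big(\frac1a+1+s+q\Big)\Big].$$
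Multiply by $abc$, use $r+a=1+a-2ap$ and $ps=(p+s)/(1+a)$, and drop the terms odd under $b\leftrightarrow c$. This leaves
$$8a(1+a)qs\Big(\frac1b-\frac1c\Big)+4(1+a)(1+a-a^2)q^3(c-b)s+4a\Big(1+2a-\frac{2a}{1+a}\Big)q^2(c-b)s^2 .$$
At fixed $a$,
$$\int_0^{1-a}(c-b)s\,db=2(1-a)+(1+a)\ln a,\qquad \int_0^{1-a}(c-b)s^2\,db=-2\ln a-\frac{1-a^2}a .$$
The three terms then give $32\zeta-12$, $28\zeta-49$ and $48-30\zeta$, with the sum $30\zeta-13$.
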